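# An averaging proof of the Guido–Isola integration theorem for limit fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola proved that, for their two spectral triples on a limit fractal, every normalized singular trace recovers the limit measure. We prove this by averaging a diagonal operator over a finite permutation group. The proof treats both triples and all singular traces at once, and does not use the open set condition. An appendix gives short proofs of their accompanying results on dimensions and distances.

## 1. Known results and what is new

The main theorem of Guido and Isola [GI, Theorems 2.10 and 2.16] is the formula
$$
\tau(f|D|^{-\alpha})=\int f\,d\mu_\alpha .
$$
Here $D$ is either of two Dirac operators on a limit fractal in $\mathbb R^N$, $\mu_\alpha$ is the limit measure, and $\tau$ is any singular trace with $\tau(|D|^{-\alpha})=1$. In particular, the left side, called the Hausdorff–Besicovitch functional, does not depend on the generalized limit used to construct $\tau$. The theorem extends results of Connes [C, IV.3] and of Guido and Isola [GI03] for subsets of the line.

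The proof in [GI] assumes a regular open set condition and has four steps:

1. Characterize $\mu_\alpha$ by inequalities on open and closed unions of cells (Theorem 1.7).
2. Compute the trace on indicator functions of cells (Proposition 2.15).
3. Compare the resulting finitely additive set function with its Riesz regularization (Theorem 2.16).
4. For the first triple, reach boundary base points by a perturbation estimate and the density of Lipschitz functions (Theorem 2.10).

Related later theorems concern stationary systems and the logarithmic Dixmier trace. For nested fractals, [GI17, Theorem 2.3] computes a zeta residue on each cell and then approximates by simple functions. For expanding maps on Cantor sets, Sharp [S] uses the spectral theory of transfer operators and a Tauberian theorem. The shortest arguments I know are for the Sierpiński gasket and its variants [CIL; CIS, Proposition 3.12; A]. They split the triple into scaled copies and find the contribution of each copy. They then identify the functional by approximation or by a uniqueness theorem for the measure.

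**What is new.** We average the operator $f|D|^{-\alpha}$ itself. This gives one operator inequality, (4) below, which replaces all four steps. We do not compute the mass of any cell, approximate $f$, or construct a measure from $\tau$. No spectral asymptotics or structure theory of singular traces is used. The open set condition and its regularity assumptions drop out of the theorem.

The scaling structure in (3) also underlies [GI, Proposition 2.15]. Averaging over unitary conjugates is a classical device in operator algebras, and the operators $L_n$ below are dual to Hutchinson's iteration on measures [H]. I have not found their combination in the literature.

## 2. The theorem

### Limit fractals and limit measures

Let $C\subset\mathbb R^N$ be a nonempty compact set. For each $n\ge1$, let $w_{n1},\dots,w_{np_n}$ be similarities mapping $C$ into itself, with ratios $0<\lambda_{ni}\le q<1$.

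In [GI], $C$ is the closure of a regular bounded open set $V$ such that, for each $n$, the sets $w_{ni}V$ are disjoint subsets of $V$. This is the open set condition. We do not assume it.

Let $\Sigma_n=\prod_{k=1}^n\{1,\dots,p_k\}$ be the set of words of length $n$, with $\Sigma_0=\{\emptyset\}$. For $\sigma\in\Sigma_n$ put
$$
w_\sigma=w_{1\sigma_1}\circ\cdots\circ w_{n\sigma_n},\qquad
\lambda_\sigma=\lambda_{1\sigma_1}\cdots\lambda_{n\sigma_n}.
$$
The *limit fractal* is $F=\bigcap_n\bigcup_{\sigma\in\Sigma_n}w_\sigma C$. For $\alpha>0$, its *limit measure* is the probability measure defined, for continuous $f$ on $C$ and any $x\in C$, by
$$
\int f\,d\mu_\alpha=\lim_{n\to\infty}L_nf(x),\qquad
L_nf(x)=\frac{\sum_{\sigma\in\Sigma_n}\lambda_\sigma^\alpha f(w_\sigma x)}{\sum_{\sigma\in\Sigma_n}\lambda_\sigma^\alpha}. \tag{1}
$$
This is the definition in [GI, §1.2], with initial measure $\delta_x$.

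For completeness, here is why the limit exists. For real $f$, let $I_n(f)=[\min_C L_nf,\ \max_C L_nf]$. These intervals are nested, because $L_{n+1}f(x)$ is a convex combination of the numbers $L_nf(w_{n+1,i}x)$. Their lengths tend to zero, because $f$ is uniformly continuous and $\operatorname{diam}w_\sigma C\le q^n\operatorname{diam}C$. Thus (1) says that
$$
\bigcap_n I_n(f)=\Big\{\int f\,d\mu_\alpha\Big\}. \tag{2}
$$

### The spectral triples

For each $m\ge0$, choose a finite nonempty list $E_m$ of pairs of distinct points of $C$. Let
$$
\mathcal H=\bigoplus_{m\ge0}\ \bigoplus_{\sigma\in\Sigma_m}\ \bigoplus_{(x,y)\in E_m}\mathbb C^2 .
$$
On the summand indexed by $\sigma$ and $(x,y)$, a function $f$ and the Dirac operator act by
$$
f=\begin{pmatrix}f(w_\sigma x)&0\\0&f(w_\sigma y)\end{pmatrix},\qquad
D=\frac1{\lambda_\sigma|x-y|}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
In particular, $f$ and $|D|$ are diagonal. The two triples of [GI] are special cases:

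- In the **ancestral triple**, $E_m$ is a fixed pair, or a fixed finite list of pairs.
- In the **parent–child triple**, $E_m$ consists of the pairs $(o,w_{m+1,i}o)$, $1\le i\le p_{m+1}$. The base point $o\in C$ lies outside the closure of the set of fixed points of the maps $w_{ni}$.

### Singular traces

A *singular trace* is a map $\tau:B(\mathcal H)_+\to[0,\infty]$ that is additive, positively homogeneous, invariant under unitary conjugation, and zero on finite rank operators. Additivity makes it monotone.

The number $\alpha$ is a *traceability exponent* if some singular trace satisfies $\tau(|D|^{-\alpha})=1$. Then $\tau(f|D|^{-\alpha})$ is finite for bounded $f\ge0$, and it is extended to complex $f$ by linearity.

**Theorem 1.** *For any lists $E_m$, any $\alpha>0$ and any singular trace $\tau$ with $\tau(|D|^{-\alpha})=1$,*
$$
\tau(f|D|^{-\alpha})=\int f\,d\mu_\alpha\qquad\text{for all continuous } f \text{ on } C.
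$$
*In particular, the functional depends neither on $\tau$ nor on the base points.*

## 3. The proof

Put $A=|D|^{-\alpha}$. By linearity, assume $f\ge0$. By (2), it suffices to show that $\tau(fA)\in I_n(f)$ for each $n$.

Fix $n$. Set $A$ to zero on the finitely many basis vectors whose words are shorter than $n$. This changes neither $\tau(A)$ nor $\tau(fA)$. Label each other basis vector by $(\sigma,b)$, where $\sigma\in\Sigma_n$ is the first $n$ letters of its word, and $b$ records the remaining letters, the pair and the endpoint. The labels $\sigma$ and $b$ vary independently, and the diagonal entries are
$$
A_{\sigma,b}=\lambda_\sigma^\alpha\,a_b,\qquad
(fA)_{\sigma,b}=\lambda_\sigma^\alpha f(w_\sigma x_b)\,a_b . \tag{3}
$$
Here $x_b\in C$ is the image of the endpoint under the similarity given by the remaining letters, and $a_b$ is the $\alpha$-th power of the length of the image pair. Neither depends on $\sigma$.

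Permutations of $\Sigma_n$ act unitarily on $\mathcal H$, by permuting the label $\sigma$ and fixing the basis vectors with shorter words. For a positive diagonal operator $X$, let $\overline X$ be the average of its conjugates under these permutations. Then $\tau(\overline X)=\tau(X)$, and $\overline X$ is obtained by averaging the entries $X_{\sigma,b}$ over $\sigma$.

By (1) and (3), the $(\sigma,b)$ entry of $\overline{fA}$ is $L_nf(x_b)$ times that of $\overline A$. Hence
$$
\big(\min_C L_nf\big)\,\overline A\ \le\ \overline{fA}\ \le\ \big(\max_C L_nf\big)\,\overline A . \tag{4}
$$
Applying $\tau$ gives $\tau(fA)\in I_n(f)$. $\qquad\blacksquare$

## Appendix. The accompanying results

Theorem 1 does not depend on this appendix, which covers the other results on these triples announced in the introduction of [GI].

### A. Dimensions

Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $|D|^{-1}$, and put $g(t)=-\log s_{\lfloor e^t\rfloor}$ for $t\ge0$. The dimension $d$ of the triple is the abscissa of convergence of $\operatorname{Tr}|D|^{-s}$. Its minimal and maximal dimensions are given by
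$$
\frac1{\underline\delta}=\limsup_{t,h\to\infty}\frac{g(t+h)-g(t)}h,\qquad
\frac1{\overline\delta}=\liminf_{t,h\to\infty}\frac{g(t+h)-g(t)}h .
$$
For any spectral triple, these are equivalent forms of the definitions used in [GI]; see [GI03, Lemma 1.2 and Theorem 1.4].

A *translation fractal* has $\lambda_{ni}=\lambda_n$. As in [GI], we take $p_n\ge2$. Write
$$
P_n=p_1\cdots p_n=e^{u_n},\qquad \lambda_1\cdots\lambda_n=e^{-v_n}.
$$

**Theorem 2** ([GI, Theorems 2.12, 2.13, 2.17]). *For either triple on a translation fractal with $\sup p_n<\infty$,*
$$
d=\limsup_{n\to\infty}\frac{u_n}{v_n},\qquad
\underline\delta=\liminf_{n,k\to\infty}\frac{u_{n+k}-u_n}{v_{n+k}-v_n},\qquad
\overline\delta=\limsup_{n,k\to\infty}\frac{u_{n+k}-u_n}{v_{n+k}-v_n}.
$$
*For the ancestral triple, the first formula also holds for unbounded $p_n$.*

Under the open set condition, the right sides are the classical upper local and tangential dimensions. That separate computation is quoted in [GI, Theorem 1.14].

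*Proof.* There are constants $M,c$ such that level $m$ contributes between $P_m$ and $MP_m$ eigenvalues, all in $[e^{-v_m-c},e^{-v_m+c}]$. For the ancestral triple this is immediate and needs no bound on $p_n$. For the parent–child triple, use that bound and the inequality $|o-w_{ni}o|\ge(1-q)|o-z_{ni}|$, where $z_{ni}$ is the fixed point of $w_{ni}$.

Thus $\operatorname{Tr}|D|^{-s}$ converges exactly when $\sum e^{u_n-sv_n}$ does. If $s<\limsup u_n/v_n$, infinitely many terms exceed $1$. If $s>\limsup u_n/v_n$, the terms are eventually at most $e^{-\varepsilon v_n}\le q^{\varepsilon n}$ for some $\varepsilon>0$. This gives $d$.

Choose an integer $K\ge 0$ with $2^K\ge M$, and let $u_n\le t<u_{n+1}$ with $n\ge K$. Level $n+1$ contributes more than $e^t$ eigenvalues. The levels below $n-K$ together contribute fewer than $MP_{n-K}\le P_n\le\lfloor e^t\rfloor$. Therefore
$$
v_{n-K}-c\le g(t)\le v_{n+1}+c .
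$$
If also $u_m\le t+h<u_{m+1}$, it follows that
$$
v_{m-K}-v_{n+1}-2c\le g(t+h)-g(t)\le v_{m+1}-v_{n-K}+2c .
$$
Since $p_n$ is bounded, $h$ differs by $O(1)$ from both $u_{m-K}-u_{n+1}$ and $u_{m+1}-u_{n-K}$. Moreover, $t,h\to\infty$ exactly when $n,m-n\to\infty$, and every pair $K\le n<m$ occurs. So $(g(t+h)-g(t))/h$ and $(v_m-v_n)/(u_m-u_n)$ have the same upper and lower limits. Take reciprocals. $\qquad\blacksquare$

**Remark.** Theorem 2.13 of [GI] states the last two formulas for the ancestral triple without a bound on $p_n$, but some restriction is necessary. Take $C=[0,1]$, $p_n=n+1$, $w_{ni}(x)=(x+i-1)/p_n$ and the pair $(0,1)$. Then $u_n=v_n$, so the formula would give $\overline\delta=1$. However, $s_j=1/P_n$ for $4P_{n-1}\le j\le2P_n$. Thus $g$ is constant on arbitrarily long intervals, and $\overline\delta=\infty$.

### B. Distances

For the parent–child triple, Connes' distance on $F$ is
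$$
\rho(x,y)=\sup\{|f(x)-f(y)|:\ f \text{ continuous on } C,\ \|[D,f]\|\le1\}.
$$

**Theorem 3** (cf. [GI, Theorems 2.21, 2.23]). *We have $\rho(x,y)\ge|x-y|$, and $\rho$ induces the Euclidean topology on $F$. If the open set condition holds and $\ell=\inf\lambda_{ni}>0$, then there is a constant $c$ such that*
$$
\rho(x,y)\le c\operatorname{diam}\Gamma
$$
*for every connected $\Gamma\subset F$ containing $x$ and $y$. In particular, $\rho$ is at most $c$ times the geodesic distance in $F$.*

The proof uses the standard volume count of [H] at a single scale, in place of the compactness argument of [GI, Lemma 2.22].

*Proof.* The condition $\|[D,f]\|\le1$ says that $f$ is $1$-Lipschitz on each parent–child pair. Taking $f=|\cdot-x|$ gives the lower bound.

Put $\Delta=\operatorname{diam}C$. Let $K_\sigma\subset w_\sigma C$ be the compact set of limits $\lim_m w_{\xi_1\dots\xi_m}o$, taken over infinite words $\xi$ beginning with $\sigma$. Then $K_\emptyset=F$. Summing along the parent–child chain from $w_\sigma o$ to such a limit, as in [GI], gives
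$$
\operatorname{diam}_\rho K_\sigma\le2\Delta\lambda_\sigma(1+q+q^2+\cdots)=c_0\lambda_\sigma,\qquad c_0=\frac{2\Delta}{1-q}. \tag{5}
$$
The sets $K_\sigma$, $\sigma\in\Sigma_n$, form a finite closed cover of $F$. So every $y\in F$ sufficiently near $x$ shares one of them with $x$, and then $\rho(x,y)\le c_0q^n$. The two topologies therefore agree.

Now let $\operatorname{diam}\Gamma=r\Delta$ with $0<r\le1$. Stop each infinite word at its first prefix $\sigma$ with $\lambda_\sigma\le r$. For these finitely many prefixes, $\lambda_\sigma\ge\ell r$, the sets $K_\sigma$ cover $F$, and the sets $w_\sigma V$ are disjoint.

If $K_\sigma$ meets $\Gamma$, then $w_\sigma V\subset\overline B(x,2r\Delta)$. Comparing volumes, this happens for at most
$$
M'=\frac{\operatorname{vol}B(0,2\Delta)}{\ell^N\operatorname{vol}V}
$$
prefixes. Since $\Gamma$ is connected, $x$ and $y$ are joined by a chain of at most $M'$ of these closed sets, each meeting the next. By (5), $\rho(x,y)\le M'c_0r$. $\qquad\blacksquare$
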